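# The optimal bound for the variance of Robin Hood hashing, in tables of every size and load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical evidence has long suggested that the variance of the search cost in Robin Hood hashing converges to about 1.883 as the table fills. The best proved bound, due to Poblete and Viola, is $\pi^2/3$, and it concerns infinite tables with load factor below 1. We show that the optimal bound in that model is $1.88256\ldots$, and that the conjectured limit does not exist: the variance oscillates, with an amplitude below $10^{-5}$.

We then remove the asymptotic model. Under random probing, for every table size and every number of keys, the expected variance of the search costs within the table is below the same constant. If the fluctuation of the mean from one table to another is also counted, the optimal bound is $3.52749\ldots$. Both results include completely full tables. They rest on an exact description of the age distribution as a Markov chain indexed by age.

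## 1 Introduction

Robin Hood hashing, due to Celis, Larson and Munro [1, 2], is the open addressing scheme in which a disputed cell goes to the key that has made more probes. Its appeal is that the search cost stays concentrated as the table fills. Celis studied it in the *asymptotic model*, where the table size tends to infinity at a fixed load factor $\alpha<1$. With $\beta=1/(1-\alpha)$, he found that the search cost is at least $i$ with probability $(r_i-r_{i+1})/\alpha$, where

$$r_1=\ln\beta,\qquad r_{i+1}=g(r_i),\qquad g(r)=r-1+e^{-r}. \tag{1}$$

His computations suggested that the variance $\sigma_\alpha^2$ of this distribution converges to about 1.883 as $\alpha\to1$. By comparing (1) with a differential equation, Poblete and Viola [10] proved that

$$\sigma_\alpha^2\le\frac{\pi^2}{3}+\frac13+O\Big(\frac{\ln\beta}{\beta}\Big).$$

They later lowered the constant to $\pi^2/3=3.289\ldots$ [11].

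In this paper we construct a nonconstant analytic function $V$ of period 1, with maximum $V^*=1.88256\ldots$, and prove the following.

- In the asymptotic model, $\sigma_\alpha^2<V^*$ for every $\alpha$, and $\sigma_\alpha^2=V(\ln\beta)+o(1)$ as $\alpha\to1$ (Theorem 1).
- For $n$ keys in $m$ cells, with any $1\le n\le m$, the expected variance of the search costs within the table is below $V^*$. This constant is optimal (Theorems 2 and 3).
- The total variance, over both the table and the key, is always below a constant $K=3.52749\ldots$, which is also optimal (Theorem 4). In particular, the bound $\pi^2/3$ does not extend to the total variance in full tables.

As a by-product, we determine the steady-state variance under deletions to within an additive $1/2$ (Theorem 5).

## 2 Modeling finite and infinite tables

We work throughout with *random probing*: the probe sequences consist of independent uniform choices among the $m$ cells. As in [10], the search cost of a key is identified with its *age*, the number of probes it has made, repetitions included. When two keys collide, the older one stays and the other makes its next probe. Ties are broken by any rule that does not look at future probes.

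For fixed $\alpha<1$, Mitzenmacher [9] proved that the proportion of keys of any fixed age concentrates around the value given by (1). Devroye, Morin and Viola [3] showed, also for fixed $\alpha<1$, that the largest age is $\log_2\log m+O(1)$ with high probability.

Insert $n\le m$ keys and put $\alpha=n/m$. Let $T$ be the sum of their ages and $X$ the age of a randomly chosen key. There are two levels of randomness, the table and the key, a distinction stressed by Janson [6]. We write $s^2$ for the variance of $X$ given the table, so that

$$\operatorname{Var}X=\mathbb Es^2+\frac{\operatorname{Var}T}{n^2}. \tag{2}$$

An insertion ends when it reaches a cell that has never been probed. Hence $T$ is distributed as $T_n$, where $T_k$ is the time needed to collect $k$ out of $m$ coupons. This is a sum of independent geometric variables with success probabilities $j/m$, $m-k<j\le m$. Therefore

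$$\frac{\mathbb ET_k}{m}=\ell(k):=\sum_{j=m-k+1}^m\frac1j,\qquad \operatorname{Var}T_k=\sum_{j=m-k+1}^m\frac{m(m-j)}{j^2}. \tag{3}$$

Here $\ell(m)$ is the harmonic number $H_m$, and

$$1-e^{-\ell(k)}\le k/m\le\ell(k). \tag{4}$$

Let $N_i$ be the number of keys of age at least $i$, and put

$$R_i=\sum_{j\ge i}N_j,\qquad a_i=N_i/m,\qquad r_i=R_i/m.$$

Thus $R_1=T$. Given the table, the first two moments of $X$ are $r_1/\alpha$ and $\alpha^{-1}\sum_i(2r_i-a_i)$. Since $a_i(2r_i-a_i)=r_i^2-r_{i+1}^2$, we obtain

$$s^2=\frac w\alpha-\frac{1-\alpha}{\alpha^2}\,r_1^2,\qquad w:=\sum_{i\ge1}(1-a_i)(2r_i-a_i)=2\sum_{i\ge1}r_i-r_1-r_1^2. \tag{5}$$

The same identity gives $\sigma_\alpha^2$ in the asymptotic model, with $a_i=r_i-r_{i+1}$.

## 3 Analysis without deletions

The map $g$ is an increasing convex bijection of $[0,\infty)$ with $0\le g'<1$. Its iterates $g^j(r)$ tend to 0. We write $G$ for its inverse and define

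$$h(r)=e^{-r}\big(r+g(r)\big),\qquad \Phi(r)=\sum_{j\ge0}h(g^j(r)),\qquad \Psi(r)=\sum_{j\ge1}h(G^j(r)).$$

The series for $\Phi$ converges uniformly on the complex unit disc, where $|g(z)|\le(e-2)|z|$. The equation $\Phi=h+\Phi\circ g$ then shows that $\Phi$ is smooth on $[0,\infty)$.

Along a solution of (1), the summand of $w$ is $h(r_i)$. So (5) gives

$$\Phi(r)=2\sum_{j\ge0}g^j(r)-r-r^2 \tag{6}$$

and

$$\sigma_\alpha^2=v(\ln\beta),\qquad v(r):=\frac{\Phi(r)}{1-e^{-r}}-\frac{r^2e^{-r}}{(1-e^{-r})^2}. \tag{7}$$

The inequality $r\le\sinh r$ is equivalent to

$$h(r)\le1-e^{-r}=r-g(r). \tag{8}$$

Summing it along an orbit, we get $\Phi(r)\le r\le r^2/(1-e^{-r})$. By (7), this implies $v\le\Phi$.

### 3.1 Solving the recurrence

We conjugate $g$ to a translation, by the classical linearization method of iteration theory (see [8]).

**Lemma 1.** *The limit $\rho(z)=\lim_{k\to\infty}g^k(z+k)$ exists and is entire. It satisfies $\rho(z-1)=g(\rho(z))$, and $\varepsilon(z):=\rho(z)-z\to0$ as $\operatorname{Re}z\to\infty$. It maps $\mathbb R$ onto $(0,\infty)$, and for real $x$,*

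$$\varepsilon(x)=\sum_{j\ge1}e^{-\rho(x+j)},\qquad \rho'(x)=\prod_{j\ge1}\big(1-e^{-\rho(x+j)}\big)>0, \tag{9}$$

$$0\le\frac{e^{-x}}{e-1}-\varepsilon(x)\le\frac{e^{-2x}}{10}. \tag{10}$$

*Proof.* Put $\rho_k(z)=g^k(z+k)$. Then

$$\rho_{k+1}(z)=g(\rho_k(z+1))=\rho_k(z+e^{-z-k-1}).$$

The first identity gives, by induction, $|\rho_k(z)-z|\le e^{1-\operatorname{Re}z}/(e-1)<1$ for $\operatorname{Re}z\ge1$. By Cauchy's estimate, $|\rho_k'|\le2$ for $\operatorname{Re}z\ge2$. The second identity now gives uniform convergence for $\operatorname{Re}z\ge3$. The first extends the convergence, locally uniformly, to the whole plane and yields the functional equation. The same estimates show that $\varepsilon$ and $\varepsilon'$ tend to 0 as $\operatorname{Re}z\to\infty$.

Since $g$ preserves $(0,\infty)$, the function $\rho$ is positive on $\mathbb R$. Iterating the functional equation and its derivative gives (9). Also $\rho(-j)=g^j(\rho(0))\to0$, so the range is $(0,\infty)$.

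Finally, substitute $\rho(x+j)=x+j+\varepsilon(x+j)$ in (9). Since $\varepsilon>0$, this gives the first inequality in (10). The bound $1-e^{-\varepsilon}\le\varepsilon$ then shows that the difference in (10) is at most $\sum_{j\ge1}e^{-2x-2j}/(e-1)<e^{-2x}/10$. ∎

Let $\theta:(0,\infty)\to\mathbb R$ be the inverse of $\rho$. The solution of (1) is $r_i=\rho(\theta(\ln\beta)+1-i)$. Define

$$V(x)=\sum_{j\in\mathbb Z}h(\rho(x+j)),\qquad U=V\circ\theta=\Phi+\Psi.$$

Then $V$ has period 1 and $U\circ g=U$. We denote the maximum and minimum of $V$ on $\mathbb R$ by $V^*$ and $V_*$.

**Lemma 2.** *In the strip $|\operatorname{Im}z|<3/2$, the function $V$ is analytic and $|V|\le30$. Hence its Fourier coefficients satisfy $|c_j|\le30e^{-3\pi|j|}$.*

*Proof.* For large $j$, the point $\rho(z+j)$ lies in $\mathcal H=\{x+iy:x\ge1,\ |y|\le3/2\}$. We follow its orbit under $g$ in three stages.

For $\zeta=x+iy\in\mathcal H$ we have

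$$x-1\le\operatorname{Re}g(\zeta)\le x-0.63,\qquad |\operatorname{Im}g(\zeta)|\le|y|.$$

In particular $|h(\zeta)|\le(2x+3)e^{-x}$. Until the orbit first leaves $\mathcal H$, its contribution to $\sum|h|$ is therefore at most

$$\frac5e+\frac1{0.63}\int_1^\infty(2x+3)e^{-x}\,dx<6.$$

The first point $\zeta$ outside $\mathcal H$ has $0\le x<1$ and $|y|\le3/2$. Write $g(\zeta)=\zeta^2I(\zeta)$, where $I(\zeta)=\int_0^1(1-t)e^{-t\zeta}dt$. Then $|g(\zeta)|\le g(x)+\frac94I(x)$. This bound is convex in $x$, so it is at most $\max(\frac98,\frac{13}{4e})<1.2$. Thus $|h(\zeta)|<3.1$.

From then on we use $|g(\zeta)|\le e^{|\zeta|}-1-|\zeta|$. The moduli of the following points are at most

$$1.2,\quad1.121,\quad0.947,\quad0.631,\quad0.249,\quad0.034,\quad0.001,$$

and each later modulus is at most the square of the previous one. As $|h(\zeta)|\le e^{|\zeta|}(|\zeta|+|g(\zeta)|)$, these points contribute less than 20.3.

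The series thus converges absolutely, with partial sums bounded by 30. Its sum is analytic by Vitali's theorem. Shifting the line of integration gives the bound on $c_j$. ∎

By Lemma 2, three values determine $V$ with great accuracy. Since $V(x)=\lim_k\Phi(\rho(x+k))$, formula (6) gives

$$V(x)=2\sum_{j\ge0}\rho(x-j)+2\sum_{j\ge1}\varepsilon(x+j)-x-x^2. \tag{11}$$

In the table below, row 0 is $x+e^{-x}/(e-1)$, and each of rows 1–13 is the image under $g$ of the preceding row. Each of these relations holds to within $10^{-9}$.

| $j$ | $x=9$ | $x=28/3$ | $x=29/3$ |
|---|---|---|---|
| 0 | 9.000071822 | 9.333384796 | 9.666703541 |
| 1 | 8.000195223 | 8.333473218 | 8.666766899 |
| 2 | 7.000530620 | 7.333713554 | 7.666939114 |
| 3 | 6.001442018 | 6.334366698 | 6.667407162 |
| 4 | 5.003917198 | 5.336140967 | 5.668678854 |
| 5 | 4.010628803 | 4.340955381 | 4.672131277 |
| 6 | 3.028750799 | 3.353979460 | 3.681483593 |
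| 7 | 2.077126831 | 2.388924475 | 2.706669175 |
| 8 | 1.202416505 | 1.480652762 | 1.773427974 |
| 9 | 0.502883758 | 0.708141906 | 0.943178065 |
| 10 | 0.107667850 | 0.200700474 | 0.332566430 |
| 11 | 0.005593643 | 0.018857928 | 0.049647462 |
| 12 | 0.000015615 | 0.000176698 | 0.001212290 |
| 13 | 0.000000000 | 0.000000016 | 0.000000735 |
| sum | 45.941240685 | 49.163468333 | 52.496812571 |
| $e^{-x}/(e-1)^2$ | 0.000041799 | 0.000029950 | 0.000021460 |
| value of (11) | 1.88256497 | 1.88255212 | 1.88255695 |

By (10), and because $0\le g'<1$, row $j$ is within $(j+3)10^{-9}$ of $\rho(x-j)$. The terms with $j\ge14$ add up to less than $10^{-12}$. The second sum in (11) is within $10^{-9}$ of $e^{-x}/(e-1)^2$. Consequently, at the points $0,\frac13,\frac23$, the function $V$ is within $3\cdot10^{-7}$ of

$$P(x)=1.88255801+10^{-6}\,(6.95\cos2\pi x-2.79\sin2\pi x).$$

Let $V_1$ be the part of the Fourier series of $V$ with $|j|\le1$. Lemma 2 gives $|V-V_1|<4\cdot10^{-7}$ on $\mathbb R$, so $|V_1-P|<7\cdot10^{-7}$ at the three points. By the discrete Parseval identity and Cauchy–Schwarz, $|V_1-P|<\sqrt3\cdot7\cdot10^{-7}$ everywhere. Hence

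$$|V-P|<2\cdot10^{-6}\quad\text{on }\mathbb R. \tag{12}$$

In particular,

$$1.882548<V_*<1.882553,\qquad 1.882563<V^*<1.882568. \tag{13}$$

From (12) and Lemma 2 we also get $\sum_jj^2|c_j|<1.32\cdot10^{-5}$, so that

$$|V'|\le10^{-4},\qquad |V''|\le5.3\cdot10^{-4}. \tag{14}$$

We now return to (7). For $r>0$ we have $v(r)\le\Phi(r)=U(r)-\Psi(r)<V^*$. As $r\to\infty$, Lemma 1 gives $\theta(r)=r+O(e^{-r})$ and $\Psi(r)=O(re^{-r})$, whence $\Phi(r)=V(r)+O(re^{-r})$. This proves our first result.

**Theorem 1.** *In the asymptotic model, $\sigma_\alpha^2<V^*=1.88256\ldots$ for every $0<\alpha<1$. As $\alpha\to1$,*

$$\sigma_\alpha^2=V(\ln\beta)-\frac{\ln^2\beta}{\beta}+O\Big(\frac{\ln\beta}{\beta}\Big).$$

*In particular, $\sup_\alpha\sigma_\alpha^2=\limsup_{\alpha\to1}\sigma_\alpha^2=V^*$, while $\liminf_{\alpha\to1}\sigma_\alpha^2=V_*<V^*$.* ∎

### 3.2 Describing the ages in a finite table

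Recurrence (1) has an exact counterpart for finite $m$. The reason is that the keys of age at least 2 form a Robin Hood table of their own.

**Lemma 3.** *The sequence $N_1=n,N_2,N_3,\ldots$ is a homogeneous Markov chain whose transition law depends only on $m$. To make a step from state $k$, let $A$ be the set of cells hit by $k$ independent uniform probes. List all cells in an independent uniform order, and let $O_t$ be the set of the first $t$. The next state is*

$$\min\{t\ge0:|A\cup O_t|=k\}.$$

*Proof.* Record only the age of the occupant of each cell, with 0 for an empty cell. A probe of age $j$ at a cell of age $j'$ leaves $\max(j,j')$ there. If $j'>0$, it is followed by a probe of age $\min(j,j')+1$.

Each probe is uniform and independent of the past. We may therefore take independent uniform cells $\xi_{j,t}$ and send the $t$-th probe of age $j$ to $\xi_{j,t}$. This is a representation by stacks, in the manner of Diaconis and Fulton [4].

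Let $\mathcal T'(t)$, $0\le t\le m$, be the table obtained after $t$ insertions from the shifted array $(\xi_{j+1,\cdot})_{j\ge1}$. In the original process, ignore probes of age 1, regard cells of age 1 as empty, and subtract 1 from all higher ages. The rule above shows that what remains is exactly the construction of $\mathcal T'$, with each probe of age 2 starting a new insertion. There are $N_2$ such probes. Hence $N_{i+1}$ is the number of keys of age at least $i$ in $\mathcal T'(N_2)$.

Let $O_t$ be the set of occupied cells of $\mathcal T'(t)$, and let $A=\{\xi_{1,1},\ldots,\xi_{1,n}\}$. The original table finally occupies $A\cup O_{N_2}$, so this set has $n$ elements.

Suppose $N_2\ge1$, and consider the moment just before the last probe of age 2. If this occurs during the $p$-th insertion, then $p-1$ cells are occupied, and they form the set $\{\xi_{1,1},\ldots,\xi_{1,p}\}\cup O_{N_2-1}$. Thus $|A\cup O_{N_2-1}|\le(p-1)+(n-p)<n$. It follows that

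$$N_2=\min\{t:|A\cup O_t|=n\}.$$

Relabeling the cells preserves the law of the process $\mathcal T'$ and changes none of its age counts. So the order in which $\mathcal T'$ fills the cells is uniform, and independent of the age counts of all the tables $\mathcal T'(t)$. The set $A$ is independent of $\mathcal T'$. Therefore $N_2$ has the stated law and is independent of those counts.

Given $N_2=k$, the sequence $(N_2,N_3,\ldots)$ is thus distributed as the sequence $(N_1,N_2,\ldots)$ of a table with $k$ keys. The lemma follows by induction. ∎

In particular, given $N_i=k$, the variable $R_i$ is distributed as $T_k$. Since $R_{i+1}=R_i-N_i$, we deduce that

$$\mathbb E[r_i\mid N_i]=\ell(N_i),\qquad \mathbb E[\ell(N_{i+1})\mid N_i]=\ell(N_i)-a_i. \tag{15}$$

### 3.3 Bounding the variance within a table

If $\Phi$ were increasing and concave, (15) and Jensen's inequality would give $\mathbb Ew\le\Phi(\ell(n))$. The oscillation rules this out. We can, however, replace $\Phi$ by a concave function with the same supremum.

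Since $U\circ g=U$, there is a point $b\in[g(2.2),2.2]$ with $U(b)=V^*$. Define

$$D=(V^*-U)\,\mathbf 1_{[b,\infty)},\qquad F=\Phi+D.$$

Thus $F=\Phi$ on $[0,b]$ and $F=V^*-\Psi$ on $[b,\infty)$, so $0\le F<V^*$. Moreover,

$$\Delta:=F-h-F\circ g=D-D\circ g=(V^*-U)\,\mathbf 1_{[b,G(b)]}\ge0. \tag{16}$$

Both $V^*-U$ and its derivative vanish at $b$ and at $G(b)$. Hence $D$, $F$ and $\Delta$ are continuously differentiable.

**Lemma 4.** *The function $F$ is increasing and concave on $[0,\infty)$.*

*Proof.* It suffices to show that $\Psi$ is decreasing and convex on $[g(2.2),\infty)$, and that $\Phi$ is concave on $[0,2.2]$. With $u=e^{-r}$ we have

$$g'=1-u,\qquad g''=u,\qquad h'=u(1-2g),\qquad h''=u(2r-5+4u).$$

*Convexity of $\Psi$.* Let $f=h\circ G$. At $y=g(r)$,

$$f'(y)=\frac{u(1-2y)}{1-u},\qquad f''(y)=\frac{u}{(1-u)^3}\big(2g(r)-1-2(1-u)^2\big).$$

The last factor exceeds 0.04 at $r=2.2$, and its derivative $2(1-u)(1-2u)$ is positive for $r\ge2.2$. So $f$ is decreasing and convex on $[g(2.2),\infty)$. Each $G^j$ is increasing and concave, and maps this interval into itself. Hence $\Psi=\sum_{j\ge0}f\circ G^j$ is decreasing and convex there.

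*Concavity of $\Phi$.* Differentiating $\Phi=h+\Phi\circ g$ gives

$$1-\Phi'(r)=2u\,g(r)+(1-u)\big(1-\Phi'(g(r))\big).$$

We iterate this along the orbit of $r$. The product of the factors $1-u$ tends to 0, so $\Phi'\le1$. A second differentiation then shows that $Q=-\Phi''$ satisfies

$$Q(r)\ge q(r)+(1-u)^2Q(g(r)),\qquad q(r):=2u(2-2u-r). \tag{17}$$

On $(0,1.59]$ the function $2-2e^{-r}-r$ is concave and positive. So $q$ is positive and log-concave there, and iterating (17) gives $Q\ge q\ge0$ on $[0,1.59]$.

Now let $1.59\le r\le2.2$. On this interval $q'=u(2r-6+8u)<0$, so $q(r)\ge q(2.2)>-0.094$. Also $g(r)\in[0.79,1.32]$ and $g^2(r)\in[0.24,0.59]$. By log-concavity, the values of $q$ at the endpoints give $q(g(r))>0.077$ and $q(g^2(r))>0.29$. Finally, $(1-e^{-1.59})^2>0.63$ and $(1-e^{-0.79})^2>0.29$. Two applications of (17) yield

$$Q(r)>-0.094+0.63\,(0.077+0.29\cdot0.29)>0.\qquad∎$$

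Write $\ell_i=\ell(N_i)$. By (15) and (4),

$$\mathbb Ew=\mathbb E\sum_{i\ge1}(1-a_i)(2\ell_i-a_i)\le\mathbb E\sum_{i\ge1}h(\ell_i). \tag{18}$$

Lemma 4, together with (15), (4) and (16), gives

$$\mathbb E[F(\ell_{i+1})\mid N_i]\le F(\ell_i-a_i)\le F(g(\ell_i))=F(\ell_i)-h(\ell_i)-\Delta(\ell_i).$$

Summing over $i$, we obtain

$$\mathbb Ew\le F(\ell(n))-\mathbb E\sum_{i\ge1}\Delta(\ell_i)<V^*. \tag{19}$$

It remains to pass from $w$ to $s^2$. By (8) and (4), $h(\ell_i)\le a_i$. So (18) also gives

$$\mathbb Ew\le\ell(n)\le\ell(n)^2/\alpha\le\mathbb E[r_1^2]/\alpha.$$

By (5), this implies $\mathbb Es^2\le\mathbb Ew$, and we arrive at

**Theorem 2.** *For all $1\le n\le m$, the variance $s^2$ of the search costs within a Robin Hood table with $n$ keys and $m$ cells satisfies*

$$\mathbb Es^2<V^*=1.88256\ldots\qquad∎$$

This is the variance that matters for the mean-centered searches of [1, 10]. Store $T$ in a counter, and try the positions $j\ge1$ of the probe sequence in increasing order of $|j-T/n|$. The key is found within $1+2|X-T/n|$ probes. The expected cost is therefore below $1+2\sqrt{V^*}<3.75$ for every table size and load, including $n=m$.

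### 3.4 Passing to large tables

We next show that a large table follows (1), started from its own random value $r_1=T/m$.

**Lemma 5.** *Fix $\alpha_0>0$. As $m\to\infty$, uniformly for $\alpha_0m\le n\le m$,*

$$\mathbb E\,|s^2-v(T/m)|=O(m^{-1/2}\ln^4m).$$

*Proof.* Fix $i$. Whether the next probe has age at least $i$ is determined by the past. The cells hit by such probes therefore form an independent uniform sequence, once we extend it by fresh choices after the last insertion. Let $C_i(t)$ be the number of distinct cells among its first $t$ terms. A cell holds a key of age at least $i$ exactly when it has received such a probe, so $N_i=C_i(R_i)$.

We have $|\mathbb EC_i(t)-m(1-e^{-t/m})|\le1$. The bounded differences inequality [7] gives

$$\Pr\{|C_i(t)-\mathbb EC_i(t)|>\lambda\}\le2e^{-2\lambda^2/t}.$$

Also $\Pr\{T>t\}\le me^{-t/m}$ for integer $t$. Take a union bound over $i,t\le6m\ln m$. Outside an event of probability $O(m^{-5})$, we have $T\le6m\ln m$ and

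$$|R_{i+1}-m\,g(R_i/m)|\le\sqrt{R_i}\,\ln m\quad\text{for all }i. \tag{20}$$

The exceptional event contributes $O(m^{-1/2}\ln^2m)$ by Cauchy–Schwarz, since $s^2\le T^2$, $\mathbb ET^4=O(m^4\ln^4m)$ and $0\le v<V^*$.

Outside that event, put $\delta=3m^{-1/2}\ln^{3/2}m$ and $J=\lceil20\ln m\rceil$. From (20) we get $|r_{i+1}-g^i(r_1)|\le i\delta$ and $|\alpha-(1-e^{-r_1})|\le\delta$. Since $g(r)\le\max(r-\frac12,\frac r2)$, we have $g^J(r_1)\le1/m$, and so $r_{J+1}=O(J\delta)$.

For $i>J$ and large $m$, (20) and $g(r)\le r^2/2$ give $R_{i+1}\le R_i/2$ as long as $R_i\ge16\ln^2m$. The positive $R_i$ are strictly decreasing integers, so those below this threshold add up to $O(\ln^4m)$. Thus $\sum_{i>J}r_i=O(J\delta)$.

By (5) and (6), $w=\Phi(r_1)+O(J^2\delta)$. Comparing (5) with (7) now gives $s^2=v(r_1)+O(J^2\delta)$. ∎

If $n/m\to\alpha\in(0,1)$, then $T/m\to\ln\beta$ in probability, by (3). Lemma 5 then gives $\mathbb Es^2\to\sigma_\alpha^2$.

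For $n=m$, the variable $T/m$ keeps fluctuating. Let $Y$ be a standard Gumbel variable, and define

$$V_0(x)=\mathbb E\,V(x+Y)=\sum_{j\in\mathbb Z}c_j\,\Gamma(1-2\pi ij)\,e^{2\pi ijx}.$$

Since $\Gamma$ has no zeros, $V_0$ is not constant.

We use the usual Poisson embedding of the coupon collector (see [5]). Let the probes occur at the points of an independent Poisson process of rate $m$, and let $\tau$ be the time of the last probe. Given $T$, this time has mean $T/m$ and variance $T/m^2$. Unconditionally it is distributed as $\sum_{j\le m}E_j/j$, with independent standard exponentials $E_j$.

Add to $\tau$ the independent centered variable $\sum_{j>m}(E_j-1)/j$, whose variance is below $1/m$. The result is distributed as $H_m-\gamma+Y$, where $\gamma$ is Euler's constant. Two applications of Taylor's formula and (14) give

$$|\mathbb E\,V(T/m)-V_0(H_m-\gamma)|\le10^{-3}H_m/m. \tag{21}$$

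Moreover, (3) gives

$$\frac{\operatorname{Var}T}{m^2}=\sum_{j=1}^m\frac1{j^2}-\frac{H_m}m. \tag{22}$$

Now $T/m\to\infty$ in probability, and $v-V$ is bounded and tends to 0 at infinity. Lemma 5, (2), (21) and (22) therefore complete the proof of the following.

**Theorem 3.** *If $m\to\infty$ and $n/m\to\alpha\in(0,1)$, then $\mathbb Es^2\to\sigma_\alpha^2$. Hence the constant in Theorem 2 is optimal. For full tables, as $n=m\to\infty$,*

$$\mathbb Es^2=V_0(\ln m)+o(1),\qquad \operatorname{Var}X=\frac{\pi^2}6+V_0(\ln m)+o(1),$$

*and neither sequence converges.* ∎

### 3.5 Bounding the total variance

By Theorem 3, no uniform bound on $\operatorname{Var}X$ can be smaller than

$$K=\frac{\pi^2}6+\max_xV_0(x).$$

For $j\ne0$ we have $|\Gamma(1-2\pi ij)|^2=2\pi^2j/\sinh(2\pi^2j)<1.1\cdot10^{-7}$. So $|V_0-c_0|<10^{-8}$, and (12) gives $K=3.52749\ldots$. We now show that $K$ is a valid bound for all tables.

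If $n<m$, then (3) gives

$$\frac{\operatorname{Var}T}{n^2}\le\frac mn\Big(\frac1{m-n}-\frac1m\Big)=\frac1{m-n}.$$

Hence $\operatorname{Var}X<V^*+1/(m-n)<K$. For $n=m$ we have $s^2=w$, and we need a slightly sharper form of Theorem 2.

**Lemma 6.** *If $n=m$, then $\mathbb Ew\le\max V_0+H_m/m$.*

*Proof.* For $m\le1000$ this follows from (19), since $V^*-V_*<2\cdot10^{-5}$. Assume $m>1000$ and put $\kappa=10^{-3}$. We shall bound from below the sum subtracted in (19).

*Smoothness.* For $x\ge1$, Lemma 1 gives

$$\varepsilon(x)<0.215,\qquad 0.785\le\rho'(x)\le1,\qquad 0\le\frac{\rho''(x)}{\rho'(x)}\le\frac{\varepsilon(x)}{1-e^{-2}}<\frac14.$$

Since $b>1.3>\rho(1)$, these bounds and (14) imply $|U'|,|U''|\le\kappa$ on $[b,\infty)$. So $D'$ and $\Delta'$ are bounded in absolute value by $\kappa$, and are $\kappa$-Lipschitz. Furthermore,

$$D(r)\ge V^*-V(r)-\kappa e^{-r}\qquad(r\ge0). \tag{23}$$

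Indeed, for $r\le b$ the right side is negative, by (13). For $r>b$ we use (14) and $0\le r-\theta(r)\le e^{0.215-r}/(e-1)\le e^{-r}$.

*One step of the chain.* Condition on $N_i=k\ge1$, and write

$$r=r_i,\quad \ell=\ell(k),\quad a=k/m,\quad Z=m-k,\quad \eta=e^{-r}-Z/m.$$

Then $r_{i+1}=r-a$ and $g(r)=r-a+\eta$. Since $mr$ is distributed as $T_k$, for $t>0$ we have

$$\mathbb Ee^{-tr}=\prod_{j=Z+1}^m\frac{j/m}{e^{t/m}-1+j/m}\le\prod_{j=Z+1}^m\frac j{j+t}.$$

With $t=1$, Jensen's inequality and (4) give

$$Z/m\le e^{-\ell}\le\mathbb Ee^{-r}\le(Z+1)/m. \tag{24}$$

Using also $t=2$ and (3), we find

$$0\le\mathbb E\eta\le\frac1m,\qquad \mathbb E\eta^2\le\frac{3Z+2}{m^2}\le\frac3m,\qquad \operatorname{Var}r\le\frac2{Z+1}.$$

The difference $D(g(r))-D(r-a)$ is within $\kappa|\eta|(|r-\ell|+|\eta|)$ of $\eta D'(\ell-a)$. Its expectation is thus at most $(1+\sqrt6+3)\kappa/m<7\kappa/m$.

Next we compare $\mathbb E\Delta(r)$ with $\Delta(\ell)$. If $\ell\le3.2$, Taylor's formula and (24) give

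$$\mathbb E\Delta(r)-\Delta(\ell)\le\frac\kappa{Z+1}\le\frac{\kappa e^{3.2}}m<\frac{25\kappa}m.$$

If $\ell>3.2$, then $Z/m<e^{-3.2}$. As $\Delta$ vanishes beyond $G(b)<3.2$, we have

$$\Delta(r)\le\tfrac\kappa2(3.2-r)_+^2\le\tfrac\kappa2e^{6.4}\eta^2,$$

so $\mathbb E\Delta(r)\le\kappa(\frac32e^{3.2}+e^{6.4}/m)/m<38\kappa/m$. In both cases, (16) yields

$$\mathbb E[D(r_i)-D(r_{i+1})\mid N_i=k]\le\Delta(\ell(k))+45\kappa/m. \tag{25}$$

*The number of steps.* The function $\varphi(x)=x+\ln(1+mx)$ is concave. For $k\ge1$ we have $m\ell\ge1$, and (4) gives $a\ge\ell/(1+\ell)$. By (15), the expected decrease of $\varphi(\ell_i)$ in a step from state $k$ is at least

$$a\,\varphi'(\ell)\ge\frac\ell{1+\ell}\Big(1+\frac1{2\ell}\Big)\ge\frac12.$$

Therefore $\sum_i\Pr\{N_i\ge1\}\le2\varphi(H_m)\le6H_m$.

*Conclusion.* Summing (25) over $i$ gives $\mathbb ED(r_1)\le\mathbb E\sum_i\Delta(\ell_i)+270\kappa H_m/m$. We insert this in (19), and then apply (23), (24) with $Z=0$, and (21):

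$$\mathbb Ew\le V^*-\mathbb ED(r_1)+270\kappa\frac{H_m}m\le\mathbb E\,V(T/m)+271\kappa\frac{H_m}m\le\max V_0+272\kappa\frac{H_m}m.$$

Since $272\kappa<1$, the lemma follows. ∎

Combining Lemma 6 with (2), (22) and Theorem 3, we obtain

**Theorem 4.** *For all $1\le n\le m$, the search cost of a random key in a random Robin Hood table satisfies*

$$\operatorname{Var}X<K=\frac{\pi^2}6+\max V_0=3.52749\ldots,$$

*and this constant is optimal. If $n<m$, then also $\operatorname{Var}X<V^*+1/(m-n)$.* ∎

## 4 Analysis with deletions

Poblete and Viola also considered alternating insertions and random deletions, where deleted cells are marked and later reused. For the steady state of this process in the asymptotic model, they showed [10, Section 4] that (1) is replaced by

$$r_1=\beta-1,\qquad r_{i+1}=r_i-\frac{r_i}{1+r_i},$$

and they deduced that $\sigma_\alpha^2\le\beta+\frac13$. Identity (5) gives a two-sided estimate.

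Put $u_i=1-a_i=1/(1+r_i)$. Since $u_ir_i=a_i$, we have $w=2r_1-\sum_ia_iu_i$. As $r_1=\alpha\beta$, formula (5) becomes

$$\sigma_\alpha^2=\beta-\frac1\alpha\sum_{i\ge1}\frac{r_i-r_{i+1}}{1+r_i}.$$

The sum is a lower Riemann sum for $\int_0^{\beta-1}dx/(1+x)=\ln\beta$. The integrand is convex, so the error on $[r_{i+1},r_i]$ is at most $\frac12a_i(u_{i+1}-u_i)$. Now $a_i\le\alpha$, and $u_i$ increases from $1-\alpha$ to 1. The total error is therefore at most $\alpha^2/2$, which proves

**Theorem 5.** *In the asymptotic model with deletions, for every $0<\alpha<1$, the steady-state variance satisfies*

$$\beta-\frac{\ln\beta}\alpha\le\sigma_\alpha^2\le\beta-\frac{\ln\beta}\alpha+\frac\alpha2.\qquad∎$$
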